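\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\Id}{\boldsymbol{I}}
\newcommand{\Star}{\mathbf{Star}}

\begin{document}

\title{STAR OPERATIONS ON PULLBACKS:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fontana and Park characterized the star operations on a pullback
$T\times_kD$ that are obtained by glueing a star operation on $D$ to one on
$T$. We give a short, self-contained proof of their theorem under the
original hypotheses. Their ``lifting'' and ``projection'' are two instances
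of one construction, which turns any closure operation on integral ideals
into a star operation. The theorem then follows by evaluating a lifted
operation on two kinds of ideals. We also recover their answer to a problem
of D.~F.~Anderson on the ``$D+M$'' constructions, and their comparison of a
star operation with the lifting of its projection.
\end{abstract}

\section{Introduction and preliminaries}

Star operations go back to Krull. They provide a common language for
divisorial ideals and for the other ideal systems of multiplicative ideal
theory; the standard account is \cite[Sections 32 and 34]{G}. Pullbacks
\cite{F}, and the ``$D+M$'' rings in particular, are among the main sources
of examples in that theory, so one wants to know how the star operations on
a pullback are related to those on its components.

D.~F.~Anderson \cite{A88,A92} studied this question for the rings $D+M$, and
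Fontana and Gabelli \cite{FG} treated the $v$-- and $t$--operations on more
general pullbacks. Arbitrary star operations on $R=T\times_kD$ were taken up
by Fontana and Park \cite{FP}. They defined a lifting of star operations from
$D$ to $R$, a projection from $R$ to $D$, and a glueing of a star operation
on $D$ with one on $T$. Their main result \cite[Theorem 2.18]{FP}
parametrizes and characterizes the glued operations. The lifting and the
projection were later applied to class groups \cite{FP2} and, in a semistar
version, to Pr\"ufer domains \cite[Section 2]{S1}. Elliott \cite{E} and
Spirito \cite{S2} have placed star operations in wider theories of closure
operations. In particular, \cite{S2} views them as closures on integral
ideals, extends closures by means of their closed ideals, and studies the
passage to quotient rings.

The proof in \cite{FP}, which is the only one we know for the full theorem,
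checks the star axioms separately for the glueing and for the projection. It
then derives a second formula for the projection, computes both composites of
lifting and projection, and identifies the lifting of the $v$--operation. We
replace this chain by Lemma \ref{lem} and Proposition \ref{prop} below.

In Section 2 we prove the theorem and deduce the answer to Anderson's
problem. Section 3, which is not needed for these, gives a short proof of
the other theorem of the same paper, \cite[Theorem 2.12]{FP}. The three
constructions and the statements about them are due to Fontana and Park; our
contribution is the proof. No result of \cite{FP}, or of any other paper, is
used in it.

\bigskip

Let $A$ be an integral domain with quotient field $Q$. We write $\F(A)$ for
the set of nonzero fractional ideals of $A$ and $\Id(A)$ for the set of
nonzero integral ideals. A \emph{closure operation} on either set is a
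self-map $E\mapsto E^c$ that preserves inclusions and satisfies
$E\subseteq E^c=(E^c)^c$. We write $c\le c'$ if $E^c\subseteq E^{c'}$ for all
$E$. A closure operation $\star$ on $\F(A)$ is \emph{homogeneous} if
$(xE)^\star=xE^\star$ for all $E\in\F(A)$ and $0\ne x\in Q$. It is a
\emph{star operation} if, in addition, $A^\star=A$. The set of star
operations on $A$ is denoted by $\Star(A)$. We put $(0)^\star:=(0)$, so that
$(xE)^\star=xE^\star$ holds for $x=0$ as well.

\begin{example}\label{ex}\rm
{\bf (a)} The star operation $v_A$ sends $E$ to the intersection of the
principal fractional ideals containing $E$. Every $\star\in\Star(A)$
satisfies $\star\le v_A$, since $E\subseteq zA$ implies $E^\star\subseteq zA$.

\smallskip
{\bf (b)} If $\star_1,\star_2$ are homogeneous closure operations on $\F(A)$,
then so is their meet, given by
$E^{\star_1\wedge\star_2}:=E^{\star_1}\cap E^{\star_2}$. The meet is a star
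operation as soon as one of $\star_1,\star_2$ is.

\smallskip
{\bf (c)} Let $\iota:R\hookrightarrow T$ be an inclusion of domains having a
nonzero ideal in common. Then $R$ and $T$ have the same quotient field, and
$\F(T)\subseteq\F(R)$. Each $\star\in\Star(T)$ gives a homogeneous closure
operation $\star^\iota$ on $\F(R)$, namely $E^{\star^\iota}:=(ET)^\star$.

In the other direction, let $\ast\in\Star(R)$ and $E\in\F(T)$. Then $E^\ast$
is a $T$--module, because $tE^\ast=(tE)^\ast\subseteq E^\ast$ for $t\in T$.
So $\ast$ restricts to a homogeneous closure operation $\ast_\iota$ on
$\F(T)$, and $\ast_\iota\in\Star(T)$ if and only if $T^\ast=T$. Since $ET=E$
for $E\in\F(T)$, we have
\begin{equation}\label{meet}
(\ast\wedge\star^\iota)_\iota=\ast_\iota\wedge\star .
\end{equation}
\end{example}

The next lemma is a variant of the classical construction of a star operation
from a family of fractional ideals (cf.\ \cite[Section 32]{G} and
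\cite[Section 4]{S2}). The point is that $c$ is not required to be compatible
with multiplication in any way.

\begin{lemma}\label{lem}
Let $c$ be a closure operation on $\Id(A)$. For $E\in\F(A)$, set
\[
E^{[c]}:=\bigcap\{x^{-1}(xE)^c\mid 0\ne x\in Q,\ xE\subseteq A\}.
\]
Then $[c]\in\Star(A)$. If $c$ is the restriction of a star operation $\star$,
then $[c]=\star$.
\end{lemma}

\begin{proof}
Let $\mathcal C:=\{x^{-1}J\mid 0\ne x\in Q,\ J=J^c\in\Id(A)\}$. For such $x$
and $J$, we have $E\subseteq x^{-1}J$ if and only if $xE\subseteq A$ and
$(xE)^c\subseteq J$. Hence $E^{[c]}$ is the intersection of the members of
$\mathcal C$ that contain $E$, and there is at least one of these. So $[c]$
is a closure operation on $\F(A)$. It is homogeneous because $\mathcal C$ is
stable under multiplication by nonzero elements of $Q$, and it fixes $A$
because $A\in\mathcal C$. If $c$ is the restriction of $\star$, then every
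term $x^{-1}(xE)^c$ equals $E^\star$.
\end{proof}

\section{Star operations on a pullback}

We work in one of the following two settings.

\begin{itemize}
\item[{\bf (P)}] {\sl $M$ is an ideal of an integral domain $T$, and
$\varphi:T\to k:=T/M$ is the canonical map. $D$ is a subring of $k$ that is
an integral domain whose quotient field $L$ is contained in $k$. We put
$R:=\varphi^{-1}(D)$, with quotient field $K$ and inclusion
$\iota:R\hookrightarrow T$.}
\item[{\bf (P$'$)}] {\sl In addition to {\bf (P)}, we have $M\ne(0)$ and
$D\ne k$.}
\end{itemize}

\noindent
Setting {\bf (P)} is called (\th$^+$) in \cite{FP}, and {\bf (P$'$)} is
exactly the hypothesis of \cite[Theorem 2.18]{FP}. The ring $k$ need not be a
field, but every nonzero element of $D$ is a unit of $k$.

Let $\star\in\Star(D)$ and $\ast\in\Star(R)$. The maps $\varphi$ and
$\varphi^{-1}$ are mutually inverse bijections between the ideals of $R$
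containing $M$ and the ideals of $D$. Therefore
\[
\ell(\star):I\mapsto\varphi^{-1}\bigl(\varphi(I)^\star\bigr)
\qquad\text{and}\qquad
p(\ast):J\mapsto\varphi\bigl(\varphi^{-1}(J)^\ast\bigr)
\]
are closure operations on $\Id(R)$ and $\Id(D)$, respectively. Lemma
\ref{lem} yields the \emph{lifting} $\star^\varphi:=[\ell(\star)]\in\Star(R)$
and the \emph{projection} $\ast_\varphi:=[p(\ast)]\in\Star(D)$. Written out,
they are
\begin{align}
E^{\star^\varphi}&=\bigcap\bigl\{x^{-1}\varphi^{-1}\bigl(\varphi(xE)^\star\bigr)
 \mid 0\ne x\in K,\ xE\subseteq R\bigr\},\label{lift}\\
F^{\ast_\varphi}&=\bigcap\bigl\{y^{-1}\varphi\bigl(\varphi^{-1}(yF)^\ast\bigr)
 \mid 0\ne y\in L,\ yF\subseteq D\bigr\}.\label{proj}
\end{align}
These are the defining formulas of \cite[Corollary 2.4 and Proposition
2.6]{FP}, with $y$ replaced by $y^{-1}$ in the second. Under {\bf (P$'$)},
Example \ref{ex} (b) and (c) then give the \emph{glueing} map
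\[
\Phi:\Star(D)\times\Star(T)\to\Star(R),\qquad
(\star_D,\star_T)\mapsto(\star_D)^\varphi\wedge(\star_T)^\iota .
\]

We only need to know $\star^\varphi$ on the ideals that come from $D$ and on
those that come from $T$.

\begin{proposition}\label{prop}
Assume {\bf (P)} and let $\star\in\Star(D)$.
\begin{itemize}
\item[{\bf (a)}] If $J\in\Id(D)$ and $I:=\varphi^{-1}(J)$, then $IT=T$ and
$I^{\star^\varphi}=\varphi^{-1}(J^\star)$.
\item[{\bf (b)}] Under {\bf (P$'$)}, every $T$--module contained in $R$ is
contained in $M$, and $(\star^\varphi)_\iota=(v_R)_\iota$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf (a)} The ideal $IT$ contains $M$, and its image in $k$ contains a unit.
So $IT=T$.

For $E=I$, the term $x=1$ of \eqref{lift} is $H:=\varphi^{-1}(J^\star)$. We
show that every term contains $H$. Let $0\ne x\in K$ with $xI\subseteq R$.
Then $x\in xT=xIT\subseteq T$. The element $y:=\varphi(x)$ satisfies
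$yJ\subseteq D$, so $y\in L$. Hence
\[
\varphi(xH)=yJ^\star=(yJ)^\star=\varphi(xI)^\star ,
\]
which gives $H\subseteq x^{-1}\varphi^{-1}(\varphi(xI)^\star)$.

\smallskip
{\bf (b)} The image of a $T$--module contained in $R$ is an ideal of $k$
contained in $D$. As $D\ne k$, this image contains no unit of $k$, so it is
zero.

Now let $E\in\F(T)$ and $0\ne x\in K$ with $xE\subseteq R$. Then $xE^{v_R}$
is a $T$--module contained in $R$, so $E^{v_R}\subseteq x^{-1}M$. Thus every
term of \eqref{lift} contains $E^{v_R}$. The inclusion
$E^{\star^\varphi}\subseteq E^{v_R}$ holds by Example \ref{ex} (a).
\end{proof}

\begin{corollary}\label{cor}
Assume {\bf (P$'$)} and let $\diamond:=\Phi(\star_D,\star_T)$. Then
\[
\diamond_\varphi=\star_D\qquad\text{and}\qquad
\diamond_\iota=(v_R)_\iota\wedge\star_T .
\]
\end{corollary}

\begin{proof}
For $J\in\Id(D)$, Proposition \ref{prop} (a) gives
$\varphi^{-1}(J)^\diamond=\varphi^{-1}(J^{\star_D})\cap T
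=\varphi^{-1}(J^{\star_D})$. So $p(\diamond)$ is the restriction of
$\star_D$, and $\diamond_\varphi=\star_D$ by Lemma \ref{lem}. The second
equality follows from \eqref{meet} and Proposition \ref{prop} (b).
\end{proof}

\begin{theorem}[{Fontana--Park \cite[Theorem 2.18]{FP}}]\label{main}
Assume {\bf (P$'$)} and set
\[
\Star(T;v_R):=\{\star_T\in\Star(T)\mid\star_T\le(v_R)_\iota\}.
\]
\begin{itemize}
\item[{\bf (a)}] The set $\Star(T;v_R)$ coincides with each of
\begin{align*}
\mathcal S_1&:=\{\star_T\in\Star(T)\mid(v_R\wedge(\star_T)^\iota)_\iota=\star_T\},\\
\mathcal S_2&:=\{\ast_\iota\mid\ast\in\Star(R)\}\cap\Star(T),\\
\mathcal S_3&:=\{\ast_\iota\mid\ast\in\Star(R),\ T^\ast=T\}.
\end{align*}
\item[{\bf (b)}] The restriction $\Phi'$ of $\Phi$ to
$\Star(D)\times\Star(T;v_R)$ is injective.
\item[{\bf (c)}] The image of $\Phi'$ is
\[
\{\ast\in\Star(R)\mid T^\ast=T\ \text{ and }\
\ast=(\ast_\varphi)^\varphi\wedge(\ast_\iota)^\iota\}.
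\]
\end{itemize}
\end{theorem}

\begin{proof}
{\bf (a)} We have $\Star(T;v_R)=\mathcal S_1$ by \eqref{meet}. Next,
$\mathcal S_1\subseteq\mathcal S_2$ because
$v_R\wedge(\star_T)^\iota\in\Star(R)$, and
$\mathcal S_2\subseteq\Star(T;v_R)$ because $\ast\le v_R$ for every
$\ast\in\Star(R)$. Finally, $\mathcal S_2=\mathcal S_3$ by Example
\ref{ex} (c).

\smallskip
{\bf (b)} If $\ast=\Phi'(\star_D,\star_T)$, then
$(\ast_\varphi,\ast_\iota)=(\star_D,\star_T)$ by Corollary \ref{cor}.

\smallskip
{\bf (c)} The same equality shows that every $\ast$ in the image satisfies
$T^\ast=T$ and $\ast=(\ast_\varphi)^\varphi\wedge(\ast_\iota)^\iota$.
Conversely, if $\ast$ satisfies these two conditions, then
$\ast_\iota\in\Star(T;v_R)$ by (a), and $\ast=\Phi'(\ast_\varphi,\ast_\iota)$.
\end{proof}

\begin{remark}\label{rem}\rm
{\bf (a)} Under {\bf (P)} alone, Proposition \ref{prop} (a) says that
$p(\star^\varphi)$ is the restriction of $\star$. Hence
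$(\star^\varphi)_\varphi=\star$, which is \cite[Proposition 2.9]{FP}.

\smallskip
{\bf (b)} The maps $\Phi$ and $\Phi'$ have the same image. Indeed,
$(v_R)_\iota\wedge\star_T$ belongs to $\Star(T;v_R)$, and replacing $\star_T$
by it does not change $\Phi(\star_D,\star_T)$, since
$E^{(\star_D)^\varphi}\subseteq(ET)^{v_R}$ for all $E\in\F(R)$.

\smallskip
{\bf (c)} The two ring-theoretic facts in Proposition \ref{prop} are standard,
and they also occur in the proofs of \cite[Propositions 2.9 and 2.14]{FP}.
The saving comes from how they are used. Lemma \ref{lem} disposes of all the
axioms at once. In \eqref{lift} we show that the term $x=1$ is the smallest,
instead of computing the other terms. The intersection \eqref{proj} never has
to be analysed, since for a glued operation all its terms are equal. In
particular, Propositions 2.7 and 2.9, Theorem 2.12 and Corollary 2.13 of
\cite{FP} are no longer steps towards the theorem.
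\end{remark}

Anderson's problem needs only Proposition \ref{prop} (a).

\begin{example}[``$D+M$'' constructions]\rm
Let $T=k+M$, where $M$ is a maximal ideal of the domain $T$ and $k\cong T/M$
is a subfield of $T$. Let $D$ be a subring of $k$ with quotient field $L$,
and let $R=D+M$. Anderson \cite{A88} attached to each $\ast\in\Star(R)$ the
operation $F^{\ast_D}:=(FR)^\ast\cap L$ on $\F(D)$.
{\sl Every $\star\in\Star(D)$ has the form $\ast_D$.}

To see this, take $\ast:=\star^\varphi$. For $J\in\Id(D)$ we have
$JR=J+M=\varphi^{-1}(J)$, since nonzero elements of $J$ are units of $T$. So
$J^{\ast_D}=(J^\star+M)\cap L=J^\star$. Both $\ast_D$ and $\star$ commute with
multiplication by nonzero elements of $L$, hence they agree on $\F(D)$. This
is the answer given in \cite[Example 2.19]{FP} to the problem raised in
\cite{A92}.
\end{example}

\section{Transfer of inequalities}

We now compare an arbitrary star operation on $R$ with the lifted ones. The
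first step is \cite[Proposition 2.7]{FP} for integral ideals, and once more
the reason is that the term with multiplier $1$ is the smallest.

\begin{proposition}\label{simple}
Assume {\bf (P)}. If $\ast\in\Star(R)$ and $J\in\Id(D)$, then
$J^{\ast_\varphi}=\varphi(\varphi^{-1}(J)^\ast)$.
\end{proposition}

\begin{proof}
Put $I:=\varphi^{-1}(J)$. Given $0\ne y\in L$ with $yJ\subseteq D$, choose
$s\in T$ with $\varphi(s)=y$. Then $sI\subseteq\varphi^{-1}(yJ)\subseteq R$,
so $s\in K$ and $sI^\ast\subseteq\varphi^{-1}(yJ)^\ast$. Applying $\varphi$,
we see that every term of \eqref{proj} for $F=J$ contains $\varphi(I^\ast)$,
which is the term $y=1$.
\end{proof}

\begin{theorem}[{Fontana--Park \cite[Theorem 2.12]{FP}}]\label{second}
Assume {\bf (P)} and $D\ne k$. Then $\ast\le(\ast_\varphi)^\varphi$ for every
$\ast\in\Star(R)$.
\end{theorem}

\begin{proof}
{\bf Claim.} {\sl $\varphi(I^\ast)\subseteq\varphi(I)^{\ast_\varphi}$ for
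every $I\in\Id(R)$.}

If $I\subseteq M$, then {\bf (P$'$)} holds and $M^\ast$ is a $T$--module
contained in $R$. So $I^\ast\subseteq M^\ast\subseteq M$ by Proposition
\ref{prop} (b). Otherwise $J:=\varphi(I)$ is nonzero, and
$\varphi(I^\ast)\subseteq\varphi(\varphi^{-1}(J)^\ast)=J^{\ast_\varphi}$ by
Proposition \ref{simple}. This proves the Claim.

Now let $E\in\F(R)$ and $0\ne x\in K$ with $xE\subseteq R$. The Claim for
$I=xE$ gives
$E^\ast\subseteq x^{-1}\varphi^{-1}(\varphi(xE)^{\ast_\varphi})$. Intersect
over all such $x$.
\end{proof}

\begin{corollary}
Assume {\bf (P)} and $D\ne k$. For $\ast\in\Star(R)$ and $\star\in\Star(D)$,
we have $\ast\le\star^\varphi$ if and only if $\ast_\varphi\le\star$.
Moreover, $(v_D)^\varphi=v_R$ and $(v_R)_\varphi=v_D$
{\rm (cf.\ \cite[Corollary 2.13]{FP})}.
\end{corollary}

\begin{proof}
Lifting and projection preserve the order, by \eqref{lift} and \eqref{proj}.
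So the equivalence follows from Remark \ref{rem} (a) and Theorem
\ref{second}. Applied to $(v_R)_\varphi\le v_D$, it gives
$v_R\le(v_D)^\varphi$, and equality holds by Example \ref{ex} (a). Projecting
this equality gives $(v_R)_\varphi=v_D$.
\end{proof}

\end{document}
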